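# Lifetime of Near-Extremal Einstein-Maxwell-Kalb-Ramond Wormholes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linear stability of static, spherically symmetric charged wormholes with two congruent halves, supported by a ghost Kalb-Ramond field. Let $r_0$ be the throat radius, $Q$ the charge, and $\varepsilon=1-Q^2/r_0^2$. We prove that for small $\varepsilon$ the largest growth rate of a mode, taken over all multipoles, lies between two constant multiples of $\varepsilon^{5/2}/r_0$. These wormholes are therefore quasi-stable, with a lifetime far longer than the time light needs to cross them. This order of growth is attained by a dipole resonance between the Maxwell and Kalb-Ramond fields, whose rate is asymptotic to $(3\sqrt{10}\,\pi/32)\,\varepsilon^{5/2}/r_0$. The familiar spherical instability is slower, with rate asymptotic to $(\pi^2/32)\,\varepsilon^3/r_0$.

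## I. INTRODUCTION

Bridges between two asymptotically flat regions go back to Einstein and Rosen [1]. A bridge with a smooth static throat needs matter that violates the null energy condition [2], and the simplest examples, due to Ellis and Bronnikov [3], use a massless ghost scalar. In four dimensions such a scalar is dual to a Kalb-Ramond (K-R) field [4]. Cox, Harms and Hou [5] considered charged K-R wormholes made of two congruent halves. They argued from an approximate Euclidean action that weakly charged ones are quasi-stable against tunnelling.

A long lifetime also requires that every classical perturbation grow slowly. González, Guzmán and Sarbach proved that the uncharged wormholes have a growing spherical mode [6]. They then found the charged wormholes in closed form and proved instability for the subcritical and critical families [7]. For the supercritical family, which contains the reflection-symmetric wormholes, their evidence was numerical. Blázquez-Salcedo et al. [8] found numerically that the spherical growth time diverges in the extremal limit. They fitted it by $(1-M/r_0)^{-3.1}$ on the critical family and reported similar behavior on the supercritical one. The same group later computed spectra for $\ell=2,3$ and found a polar instability of sufficiently massive wormholes [9]. These calculations treat finitely many modes and do not bound the growth rate over all multipoles.

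This paper supplies such a bound for the reflection-symmetric wormholes near extremality and shows that its exponent is sharp. It also shows that the spherical mode does not set the lifetime, because a dipole mode grows faster.

## II. CHARGED WORMHOLES

### A. Metric Tensor Elements

In geometric units the action is

$$S=\frac1{16\pi}\int\sqrt{-g}\,\Big(R-F_{\alpha\beta}F^{\alpha\beta}+\tfrac13H_{\alpha\beta\gamma}H^{\alpha\beta\gamma}\Big)d^4x. \tag{1}$$

The K-R term has the ghost sign, since the ordinary sign allows no smooth throat [2]. This sign is also implicit in the explicit formulas of [5], whose $Q\to0$ limit is the Ellis metric and has negative energy density. Writing $H={*d\phi}$, the field equations are the source-free Maxwell equations and

$$R_{\alpha\beta}=2F_{\alpha\gamma}F_\beta{}^\gamma-\tfrac12g_{\alpha\beta}F^2-2\phi_{,\alpha}\phi_{,\beta},\qquad \Box\phi=0. \tag{2}$$

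They are invariant under duality rotations of $F$, so we may take the charge to be magnetic.

Set $r_0=1$, $\mu=|Q|<1$ and $\varepsilon=1-\mu^2$. The reflection-symmetric wormholes of [7] are

$$g=N^2(-dt^2+ds^2)+r^2d\Omega^2,\qquad F=\mu\,\mathrm{vol}_{S^2},\qquad \phi=\sqrt\varepsilon\,y,$$
$$N=\frac1{\cos\mu y},\qquad r=\frac{\cos\mu y}{\cos y},\qquad ds=r^2dy,\qquad |y|<\frac\pi2. \tag{3}$$

Both ends have mass $M=\mu\sin(\pi\mu/2)$, so $1-M/r_0=\varepsilon/2+O(\varepsilon^2)$. As $\varepsilon\to0$ the throat becomes a long $\mathrm{AdS}_2\times S^2$ region between two extremal Reissner-Nordström mouths, as in the wormhole of [10].

A *growing mode* is a smooth solution of the linearized equations proportional to $e^{-i\omega t}$, with $\operatorname{Im}\omega>0$. It must be polynomially bounded in $s$ together with its derivatives, and it must not be pure gauge. Clocks at either infinity measure the growth rate

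$$\Gamma=r_0^{-1}\cos(\pi\mu/2)\operatorname{Im}\omega,\qquad \cos(\pi\mu/2)=\tfrac\pi4\varepsilon+O(\varepsilon^2). \tag{4}$$

A prime denotes $d/ds$. Define

$$n=\frac{N'}N,\quad v=\frac{r'}r,\quad m=v-n,\quad w=\phi',\quad U=\frac{N^2}{r^2},\quad z=\frac\mu r,\quad q=z^2U.$$

The background equations are

$$n'=q-2nv,\qquad v'=w^2-v^2+2nv,\qquad w'=-2vw,\qquad U=q+v^2+2nv+w^2. \tag{5}$$

A hat denotes division by $\sqrt U$, and $\partial_\xi=U^{-1/2}\partial_s=\cos y\,\partial_y$. Then

$$\hat n=z\sin\mu y,\qquad \hat w=\sqrt\varepsilon\cos y,\qquad \hat v=\sin y-\hat n=\frac{\sin[(1-\mu)y]}{\cos\mu y}+(1-\mu)\cos y\tan\mu y. \tag{6}$$

Thus $\hat n\hat v\ge0$ and $|\hat m|\le1$. Equations (5) give

$$\hat v_\xi=b:=\hat w^2+\hat n\hat v,\qquad \hat m_\xi=2b-\cos^2y,\qquad U_\xi=-2\hat mU,\qquad z_\xi=-z\hat v. \tag{7}$$

In particular the $\xi$-derivatives of $z$ and of the hatted quantities are bounded.

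From now on $\varepsilon$ is small. The constants $C$, and those implied by $O$ and $\asymp$, are independent of $\varepsilon$ and of the multipole number $\ell$. With $\eta=\pi/2-|y|$ we have $\cos\mu y\asymp\eta+\varepsilon$, and therefore

$$z\asymp\frac\eta{\eta+\varepsilon},\qquad |\hat v|\asymp\frac{\varepsilon|y|}{\eta+\varepsilon},\qquad \sqrt U\asymp\frac\eta{(\eta+\varepsilon)^2},\qquad U\,|ds|\asymp\frac{|d\eta|}{(\eta+\varepsilon)^2}. \tag{8}$$

### B. Einstein-Maxwell-Kalb-Ramond Perturbations

Let $Y$ be a spherical harmonic with $\ell\ge1$, and put $\lambda=\ell(\ell+1)$, $\kappa=\lambda/2-1$ and $E=\omega^2$. We reduce the polar perturbations to a Schrödinger system, following the method used for charged black holes [11]. Master systems for Einstein-Maxwell-scalar backgrounds were obtained in [12]. We derive a form that is suited to uniform estimates.

In Regge-Wheeler gauge,

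$$\delta g=\big[N^2H_0(dt^2+ds^2)+2N^2\dot Z\,dt\,ds+r^2K\,d\Omega^2\big]Y,$$
$$\delta\phi=\varphi Y,\qquad \delta F=\mu\,d\big(a\,Y^{,A}\epsilon_{AB}\,d\theta^B\big).$$

For $\ell\ge2$ the trace-free angular Einstein equation forces $\delta g_{tt}=\delta g_{ss}$. For $\ell=1$ this equality is a gauge condition. The residual gauge vector with components $(-r^2\Xi_{,a}Y,\ r^2\Xi\,Y_{,A})$ shifts the two-dimensional trace of $\delta g$ by $-2\nabla^a(r^2\Xi_{,a})Y$. The condition can therefore be imposed by inverting

$$-\partial_s^2+r''/r-E. \tag{9}$$

This operator is invertible for $\operatorname{Im}\omega>0$, because $r''/r=w^2+2nv\ge0$.

The $ts$, $tA$, $sA$ and $ss$ Einstein equations, the Maxwell equation and the scalar equation are, in that order,

$$K'=-mK+vH_0+\tfrac\lambda2UZ+2w\varphi, \tag{10a}$$
$$Z'=-2nZ+H_0+K+4z^2a, \tag{10b}$$
$$\mathcal B:=H_0'+2nH_0+EZ-K'-4z^2a'+4w\varphi=0, \tag{10c}$$
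$$\mathcal A:=E(K-2vZ)+(n+v)K'-vH_0'+(\kappa U+q)H_0-(\kappa U+2q)K-2\lambda qa+2w\varphi'=0, \tag{10d}$$
$$a''+Ea=U(\lambda a+K), \tag{10e}$$
$$\mathcal S:=\varphi''+2v\varphi'+(E-\lambda U)\varphi-w(H_0'+EZ-K')=0. \tag{10f}$$

Introduce $X=K-vZ$, $\psi=\varphi-wZ/2$, and

$$\Delta=UD=\tfrac\lambda2U-vm,\qquad \zeta=q-w^2+v^2-2n^2-2nv.$$

By (5),

$$D=\kappa+z^2+3\hat n\hat v+\hat w^2>0,\qquad D_\xi=z^2\hat v-3\hat n\hat v^2-\hat w^2(\hat m+\hat v). \tag{11}$$

Eliminate $H_0$ with (10b). The four equations (10a), $\mathcal A+v\mathcal B=0$, (10e) and $\mathcal S+\frac12w\mathcal B=0$ become

$$X'=(n-2v)X+\Delta Z+2w\psi-4z^2va, \tag{12a}$$
$$\begin{aligned}\Delta Z'&+[(5n-4v)\Delta-\Delta']Z+(E+n^2-4nv-2\kappa U-3q)X\\&=[2\lambda q+4z^2(\Delta-w^2)]a+4z^2va'-2w\psi'-(4v+2n)w\psi,\end{aligned} \tag{12b}$$
$$a''+(E-\lambda U)a=U(X+vZ), \tag{12c}$$
$$\psi''+2v\psi'+(E-\lambda U+4w^2)\psi=w\big[\zeta Z+2vX+4z^2(n+2v)a\big]. \tag{12d}$$

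Conversely, a solution of (12) solves all the linearized equations. The $t$ component of the Bianchi identity gives the $tt$ equation. Its angular component shows that the residual of the angular trace equation is $-\frac12(\mathcal B'+2v\mathcal B)$. Its $s$ component then reads

$$\mathcal A'+(2v-n)\mathcal A+v\mathcal B'+(2v^2-\tfrac\lambda2U)\mathcal B=2w\mathcal S.$$

With $\mathcal A=-v\mathcal B$ and $\mathcal S=-\frac12w\mathcal B$ this reduces to $\Delta\mathcal B=0$. Hence $\mathcal A=\mathcal B=\mathcal S=0$.

The derivative couplings are removed by the variables

$$G=\frac{rX}D,\qquad A=a+\frac G{2r},\qquad \Psi=r\psi+\beta G,\qquad \beta=\frac{wm}{2U},$$

where $\beta'=-w\zeta/(2U)$. Equation (12a) determines $Z$:

$$rUZ=G'-nG+\big(\kappa vG-2w\Psi+4rz^2vA\big)/D.$$

Substituting this into (12b), (12c) and (12d) in turn, and using (5) and (11), gives

$$\begin{aligned}
G''+EG&=\Big[2\kappa U+\frac{r''}r-2\kappa\Big(\frac vD\Big)'\Big]G+8\mu^2\Big[\frac Ur-\Big(\frac v{rD}\Big)'\Big]A+4\Big(\frac wD\Big)'\Psi,\\
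A''+EA&=\kappa\Big[\frac Ur-\Big(\frac v{rD}\Big)'\Big]G+\Big[\lambda U+4q-4\Big(\frac{z^2v}D\Big)'\Big]A+2\Big(\frac w{rD}\Big)'\Psi,\\
\Psi''+E\Psi&=-\frac{\kappa\lambda}2\Big(\frac wD\Big)'G-2\lambda\mu^2\Big(\frac w{rD}\Big)'A+V_{33}\Psi,
\end{aligned} \tag{13}$$

with $V_{33}$ given below. Put $u=\big(\frac14\sqrt{\lambda(\lambda-2)}\,G,\ \sqrt\lambda\,\mu A,\ \Psi\big)$ and $c=(\sqrt{\lambda-2},\,2z)$. Then

$$-u''+Vu=Eu, \tag{14}$$

where, for $i,j\in\{1,2\}$,

$$\begin{aligned}
V_{ij}&=U(c_ic_j+\lambda\delta_{i2}\delta_{j2})+\frac{r''}r\delta_{i1}\delta_{j1}-\Big(\frac{c_ic_jv}D\Big)',\\
V_{33}&=\lambda U+\frac{r''}r-4w^2+\Big(\frac{2w^2m}\Delta\Big)',\qquad V_{i3}=-V_{3i}=\sqrt\lambda\Big(\frac{c_iw}D\Big)'.
\end{aligned} \tag{15}$$

For $\ell=1$ the system (14) has only the components $u_2,u_3$, and $G$ is recovered from them by inverting (9). The gauge is completely fixed, so nonzero solutions are not pure gauge. The potential is smooth and $O(s^{-2})$ at infinity. Growing polar modes therefore correspond exactly to exponentially decaying solutions of (14) with $E\notin[0,\infty)$.

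The axial perturbations do not involve $\phi$. Write them as $d\theta^A\to d\theta^A+\gamma\,\epsilon^{AB}Y_{,B}$ and $\delta F=d(Y\alpha)$, with one-forms $\gamma,\alpha$ on the $(t,s)$ plane. They obey

$$\nabla^b\big(r^4(d\gamma)_{ab}\big)+(\lambda-2)r^2\gamma_a+4\mu(\alpha_a+\mu\gamma_a)=0,\qquad \nabla^b\big(r^2(d\alpha)_{ab}\big)+\lambda(\alpha_a+\mu\gamma_a)=0.$$

Take curls. Suitable constant multiples of $r^3{*d\gamma}-4\mu r\,{*d\alpha}/\lambda$ and $r^2{*d\alpha}$ then satisfy (14) with the potential

$$U(c_ic_j+\lambda\delta_{i2}\delta_{j2})+r(1/r)''\delta_{i1}\delta_{j1}.$$

For $\ell=1$ the first of these functions vanishes. Since $-\partial_s^2+r(1/r)''=(-\partial_s+v)(\partial_s+v)$, the operator is self-adjoint and nonnegative. There are no growing axial modes.

### C. Bound on the Nonspherical Modes

Split $V=V_s+W$ into its symmetric and antisymmetric parts. We first show that

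$$C^{-1}\lambda U\le V_s\le C\lambda U,\qquad |W|\le C\varepsilon^{3/2}U, \tag{16}$$

and that for $\ell\ge2$

$$V_s'=\lambda U'+O(\ell U^{3/2}). \tag{17}$$

Since $D\ge z^2+\hat w^2\ge\cos^2y$, Eq. (11) gives

$$\hat w^2\le\varepsilon D,\qquad |D_\xi|\le(|\hat v|+\varepsilon)D,\qquad -\hat vD_\xi\le2\hat v^2D.$$

It follows that $V_{33}=U[\lambda+2\hat n\hat v+O(\varepsilon)]$. Also $\sqrt\lambda\,|c|/D\le C/z$ for every $\ell\ge1$. By (8),

$$|W|\le CU\,\frac{\hat w}z\,(|\hat v|+\varepsilon)\le C\varepsilon^{3/2}U.$$

For the upper block put $\tau=(v/D)'/U$. Its quadratic form, divided by $U$, is

$$(1-\tau)|c\cdot u|^2+\lambda|u_2|^2+\frac{4z\hat v^2}D\operatorname{Re}(\bar u_2\,c\cdot u)+(\hat w^2+2\hat n\hat v)|u_1|^2, \tag{18}$$

and

$$\tau=\frac{\hat w^2+2\hat n\hat v-\hat v^2}D-\frac{\hat vD_\xi}{D^2}\le\frac{\hat w^2+2\hat n\hat v+\hat v^2}D=\frac{1-z^2}D.$$

If $\ell\ge2$, then $D\ge2$, so $\tau\le\frac12$ and $4z\hat v^2/D\le1$. Thus (18) is at least

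$$\tfrac14|c\cdot u|^2+(\lambda-1)|u_2|^2\ge C^{-1}\lambda\big(|u_1|^2+|u_2|^2\big).$$

If $\ell=1$, then $\tau\le1+\hat v^2/D$, and

$$V_{22}=U\big[2+4z^2(1-\tau+2\hat v^2/D)\big]\ge2U. \tag{19}$$

The upper bound in (16) follows from $|\tau|\le C/D$ and $|c|^2\le CD$. Equation (17) follows from (7), (15) and $D\ge\kappa$.

Now let $u$ be a growing mode with $\|u\|_{L^2(ds)}=1$, and put $\mathcal X=\int U|u|^2ds$. The inner product of (14) with $u$ gives

$$k^2:=\operatorname{Re}E\ge\|u'\|^2+C^{-1}\lambda\mathcal X,\qquad |\operatorname{Im}E|\le C\varepsilon^{3/2}\mathcal X. \tag{20}$$

Since $|\operatorname{Re}\omega|\ge k$,

$$\operatorname{Im}\omega\le C\varepsilon^{3/2}\mathcal X/k. \tag{21}$$

We shall prove that $\mathcal X\le Ck$. For $k\le\lambda$ this follows from (20), so assume $k>\lambda$.

By (8), $U\le C\varepsilon^{-2}$. Hence $\mathcal X\le C\varepsilon^{-1}\mathcal X^{1/2}\le Ck/\varepsilon$ and $\|Wu\|\le Ck$. We may therefore write

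$$-u''+V_su-k^2u=\mathsf f,\qquad \mathsf f=(i\operatorname{Im}E-W)u,\qquad \|\mathsf f\|\le Ck. \tag{22}$$

Note that $\operatorname{Re}(\bar u\cdot\mathsf f)=0$ pointwise.

For $R\ge1$ let $I_R=\{\eta\ge1/R\}\cup\{\eta\le R\varepsilon^2\}$. This set consists of a central interval and two half-lines, which may overlap. Let $J_R$ be its complement. From (8),

$$U\le CR^2\ \text{ on }I_R,\qquad \int_{I_R}U\,ds\le CR,\qquad U\ge C^{-1}R^2\ \text{ on }J_R. \tag{23}$$

**Bounded $\ell$.** Take $R$ to be a constant multiple of $k$, large enough that $V_s\ge2k^2$ on $J_R$. The function $e=|u'|^2+k^2|u|^2$ satisfies

$$|e'|\le k^{-1}|V_s|\,e+2|u'||\mathsf f|.$$

It vanishes at infinity. Since $\int e\,ds\le2k^2$, it is at most $Ck^2$ somewhere in the central interval. Gronwall's inequality and (23) give $e\le C_\ell k^2$ on $I_R$, and hence $\int_{I_R}U|u|^2ds\le C_\ell k$.

On $J_R$, multiply (22) by $\bar u$ and integrate the real part. This bounds $\frac12\int_{J_R}\bar uV_su\,ds$ by boundary values of $|u||u'|$, which are at most $C_\ell k$. Thus $\mathcal X\le C_\ell k$.

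**Large $\ell$.** We use a multiplier of Morawetz type [13]. Multiplying (22) by $2\hat m\bar u'+\hat m'\bar u$ and integrating gives

$$\int\Big(2\hat m'|u'|^2-\hat m\,\bar uV_s'u-\tfrac12\hat m'''|u|^2\Big)ds=\operatorname{Re}\int(2\hat m\bar u'+\hat m'\bar u)\cdot\mathsf f\,ds=O(k^2).$$

Here $\hat m'=\sqrt U(2b-\cos^2y)$, $\sqrt U\cos y\le1$ and $|\hat m'''|\le CU^{3/2}$. By (17),

$$-\hat mV_s'\ge(\lambda\hat m^2-C)U^{3/2}.$$

With $\mathcal Y=\int U^{3/2}|u|^2ds$ we obtain

$$\mathcal M:=\int\Big(b\sqrt U\,|u'|^2+\lambda\hat m^2U^{3/2}|u|^2\Big)ds\le C(k^2+\mathcal Y). \tag{24}$$

Next, $4b\ge4\hat n\hat v=\sin^2y-\hat m^2$, so $8b^2+\hat m^2+\cos^2y\ge\frac12$. Moreover,

$$(b\hat mU)'=U^{3/2}\big[2b^2+O(\cos^2y+|\hat m|)\big].$$

Integrating $(b\hat mU|u|^2)'$ over the line therefore gives

$$\begin{aligned}\mathcal Y&\le C\int\Big[U^{3/2}(\cos^2y+|\hat m|)|u|^2+b|\hat m|U|u||u'|\Big]ds\\&\le C\mathcal X+\frac C\ell\big(\sqrt{\mathcal Y\mathcal M}+\mathcal M\big).\end{aligned}$$

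With (20) and (24) this yields $\mathcal Y\le C(k^2+\mathcal Y)/\ell$. Hence $\mathcal Y\le Ck^2/\ell$ for all $\ell$ above a fixed $\ell_0$.

Now put $P=|u'|^2+k^2|u|^2-\bar uV_su$. Then $P'=-\bar uV_s'u-2\operatorname{Re}(\bar u'\cdot\mathsf f)$ and $P(\infty)=0$, so

$$|P|\le C(k^2+\lambda\mathcal Y)\le C\ell k^2.$$

Take $R=\theta k/\ell$, with a fixed $\theta$ so small that $V_s\le k^2/2$ on $I_R$. After increasing $\ell_0$ we have $R\ge1$. Then $|u|^2\le C\ell$ on $I_R$, and (23) gives

$$\mathcal X\le C\ell R+C\mathcal Y/R\le Ck.$$

The first argument covers the finitely many $\ell\le\ell_0$. By (21), every growing mode with $\ell\ge1$ satisfies

$$\operatorname{Im}\omega\le C\varepsilon^{3/2}. \tag{25}$$

### D. Dipole Resonance

Let $\ell=1$. We look for a mode with $u_2$ even and $u_3$ odd, and work on $s\ge0$. With $u=rf$, Eq. (14) becomes

$$-f_{yy}+\mathcal Vf=Er^4f,\qquad \mathcal V=r^4(V-r''/r).$$

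Put $\rho=\frac12y\tan y$. For $\eta\ge\varepsilon$, up to errors $O(\varepsilon^2\eta^{-2})$,

$$r=1+\varepsilon\rho,\qquad z=1-\varepsilon(\rho+\tfrac12),\qquad \hat v=\varepsilon\rho_y\cos y,\qquad \tau=\frac{r''}{rU}=\varepsilon(1+2\rho).$$

Since $r^4U=\sec^2y$, Eqs. (11), (15) and (19) give, up to errors $O(\varepsilon^2\eta^{-4})$,

$$\begin{aligned}
\mathcal V_{22}&=[6-9\varepsilon(1+2\rho)]\sec^2y,\\
\mathcal V_{33}&=2\sec^2y-\varepsilon(4+2\cos2y),\\
\mathcal V_{23}&=-\mathcal V_{32}=-2\sqrt2\,\varepsilon^{3/2}(4\rho_y+\sin y\cos y).
\end{aligned} \tag{26}$$

The operator $-\partial_y^2+\nu(\nu-1)\sec^2y$ has eigenvalues $(\nu+j)^2$, $j=0,1,\dots$, with parity $(-1)^j$. At $\varepsilon=0$ both channels therefore have lowest eigenvalue $9$ and next eigenvalue $25$ in the chosen parity. The lowest eigenfunctions, normalized on $[0,\pi/2]$, are

$$f_2=\sqrt{32/(5\pi)}\,\cos^3y,\qquad f_3=\sqrt{32/\pi}\,\sin y\cos^2y.$$

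Let $\langle\cdot\rangle_i$ denote the average with weight $f_i^2$. Using $\int_0^{\pi/2}\rho\cos^{2j}y\,dy=\frac1{4j}\int_0^{\pi/2}\cos^{2j}y\,dy$, we find

$$\langle\rho\rangle_2=\tfrac1{12},\qquad \langle(1+2\rho)\sec^2y\rangle_2=\tfrac32,\qquad \langle\rho\rangle_3=\tfrac13,\qquad \langle\cos2y\rangle_3=\tfrac14,$$
$$\int_0^{\pi/2}(4\rho_y+\sin y\cos y)f_2f_3\,dy=\frac{9\sqrt5}8. \tag{27}$$

The term $Er^4$ contributes $-36\langle\rho\rangle_i$ to the shift of order $\varepsilon$. The two shifts are

$$-\tfrac{27}2-3=-\tfrac{33}2,\qquad -\tfrac92-12=-\tfrac{33}2. \tag{28}$$

They coincide, so the levels are split by the smaller antisymmetric coupling. This is a collision of modes with opposite signs of energy, a standard source of instability [14]. It remains to prove that the resulting eigenvalue survives when the mouths and the asymptotic regions are included.

**The exterior.** Fix a small $x_0>0$, and let $s_2$ be the outermost point at which $U^{-1/2}=x_0$. For $s\ge s_2$, Eq. (8) gives $z=O(\varepsilon)$. There $(U^{-1/2})'=\hat m=1+O(\varepsilon)$ and $D\ge z/C$. Hence

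$$V=2x^{-2}\mathbb 1+O(\varepsilon x^{-2}),\qquad x=s-s_2+x_0.$$

The error is $O(\varepsilon)$ in $L^1$. By the Volterra equation at infinity, the decaying matrix solution and its derivative at $s_2$ converge to those of $e^{i\omega x}(x^{-1}-i\omega)\mathbb 1$. The convergence is uniform for $\omega$ near $3$ with $\operatorname{Im}\omega>0$. Decay at infinity is thus equivalent to $u'(s_2)=\Lambda u(s_2)$, where $\Lambda$ is holomorphic in $E$ and

$$\Lambda=\Big(-\frac1{x_0}+\frac{\omega^2x_0}{1-i\omega x_0}\Big)\mathbb 1+o(1).$$

For small $x_0$ the Hermitian part of $\Lambda$ is negative.

**Reduction to two dimensions.** Let $\mathcal H$ be the space of $H^1$ functions on $[0,s_2]$ with $u_3(0)=0$. Give it the squared norm

$$\mathfrak b(u)=\int_0^{s_2}\big(|u'|^2+\bar uV_su\big)ds.$$

The modes we seek are the $u\in\mathcal H$ that annihilate the uniformly bounded form

$$\mathfrak a(u,\tilde u)=\int_0^{s_2}\big[\bar{\tilde u}'\cdot u'+\bar{\tilde u}\cdot(V-E)u\big]ds-\bar{\tilde u}\cdot\Lambda u\big|_{s_2}.$$

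Let $\vartheta$ be a smooth function of $\eta/\varepsilon$, equal to $0$ for $\eta\le\varepsilon$ and to $1$ for $\eta\ge2\varepsilon$. For $i=2,3$ let $u^{(i)}$ have $i$th component $r\vartheta f_i$ and other component zero. Let $\mathcal H_\perp\subset\mathcal H$ consist of the functions orthogonal to both in $L^2(ds)$.

We claim that $\mathfrak a$ is coercive on $\mathcal H_\perp$. Take any sequence $\varepsilon\to0$ and $u\in\mathcal H_\perp$ with $\mathfrak b(u)=1$. A subsequence converges locally uniformly on $0\le y<\pi/2$. Its limit is orthogonal to $f_2$ and $f_3$ in the respective channels and, by lower semicontinuity, has limiting energy at most $1$. Its squared $L^2$ norm is therefore at most $1/25$.

In the remaining region $\eta\le x_0$, $s\le s_2$, we have $U^{-1}\le Cx_0^2$. This region contributes at most $Cx_0^2$ to $\int|u|^2ds$. With $x_0$ fixed small enough, it follows that $\int|u|^2ds\le\mathfrak b(u)/16$ on $\mathcal H_\perp$ for all small $\varepsilon$. Thus $\operatorname{Re}\mathfrak a(u,u)\ge\frac14\mathfrak b(u)$ there when $E$ is near $9$.

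Now let $E=9+O(\varepsilon)$. Since $f_i=O(\eta^2)$, Eq. (26) shows that $-\partial_y^2+\mathcal V-Er^4$ applied to $u^{(i)}/r$ is $O(\varepsilon/\eta)$. This includes the derivatives of the cutoff, and it holds for the adjoint operator too. Since $\int U|u|^2ds=\int\sec^2y\,|f|^2dy$,

$$|\mathfrak a(u^{(i)},u)|+|\mathfrak a(u,u^{(i)})|\le C\varepsilon\,\mathfrak b(u)^{1/2}.$$

By the Lax-Milgram theorem we may solve for the $\mathcal H_\perp$ component of a mode. Doing so changes the $2\times2$ matrix of $\mathfrak a$ on $u^{(2)},u^{(3)}$ by a holomorphic term of size $O(\varepsilon^2)$. The errors in (26) also contribute $O(\varepsilon^2)$, and the cutoff contributes $O(\varepsilon^3)$. By (27) and (28), a mode exists exactly when

$$\det\left[\begin{pmatrix}9-\frac{33}2\varepsilon-E&-\frac{9\sqrt{10}}4\varepsilon^{3/2}\\[2pt] \frac{9\sqrt{10}}4\varepsilon^{3/2}&9-\frac{33}2\varepsilon-E\end{pmatrix}+O(\varepsilon^2)\right]=0.$$

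Put $E_*=9-\frac{33}2\varepsilon+\frac{9\sqrt{10}}4i\varepsilon^{3/2}$. On the disc $|E-E_*|\le\varepsilon^{3/2}$, which lies in the upper half-plane, the determinant is $(E-E_*)(E-\bar E_*)+O(\varepsilon^{7/2})$. Rouché's theorem gives a zero at $E_*+O(\varepsilon^2)$. There is therefore a growing dipole mode with

$$\omega=3-\frac{11}4\varepsilon+\frac{3\sqrt{10}}8\,i\,\varepsilon^{3/2}+O(\varepsilon^2). \tag{29}$$

### E. Spherical Modes

For $\ell=0$ we use the reduction of [7], Eqs. (32) and (43)–(46). Work in the gauge $\delta\phi=0$, and let $p=r_y/r$. The function $f=\delta r/(rp)$ satisfies

$$-f_{yy}+2\varepsilon p_yp^{-2}f=Er^4f,$$

and it determines the rest of the perturbation. In particular, if $\delta r=rNh$, then $\delta\ln\sqrt{g_{ss}}=N(h+h_y/p)$.

The function $N/p$ satisfies the same equation with $Er^4$ replaced by $\mu^2$. Hence

$$(\hat v^{-2}h')'+(E-\mu^2r^{-4})\,\hat v^{-2}h=0. \tag{30}$$

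At the throat (30) has an even solution $h_e=1+O(y^2)$ and an odd solution $h_o=y^3+O(y^5)$. Both give smooth perturbations. A decaying odd solution has $E>0$, as one sees by multiplying (30) by $\bar h$ and integrating. Growing modes are therefore even.

**The outgoing solution.** Let $E$ lie in a small closed upper half-disc centered at $1$, and let $s_1>0$ be the point where $\eta=\varepsilon$. Then $s_1\to\pi/2$. On $s>0$ the outgoing solution is $h=e^{i\omega(s-s_1)}j$, where

$$j(s)=1+\int_s^\infty\mathcal K(s,\sigma)\Big[\frac{\mu^2}{r^4}+2i\omega\frac{\hat v'}{\hat v}\Big](\sigma)\,j(\sigma)\,d\sigma,$$
$$\mathcal K(s,\sigma)=\int_s^\sigma\frac{\hat v(x)^2}{\hat v(\sigma)^2}\,e^{2i\omega(\sigma-x)}dx. \tag{31}$$

Since $\hat v$ is increasing, integration by parts gives $|\mathcal K|\le C$. For $\eta\le1$, Eqs. (7) and (8) also give

$$|\mathcal K|\le C\,\frac{(\eta+\varepsilon)^2}\eta,\qquad \Big(\frac1{r^4}+\frac{\hat v'}{\hat v}\Big)|d\sigma|\le\frac{C\,|d\eta|}{\eta+\varepsilon},$$

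with $\eta$ evaluated at $\sigma$. The Volterra series therefore converges uniformly, and

$$j=1+O\big(\eta+\varepsilon\ln(1/\varepsilon)\big). \tag{32}$$

At $s=s_1+1$ we have $\eta\asymp\varepsilon^2$, so there $j\to1$, $j'\to0$ and $\hat v\to1$.

As $\varepsilon\to0$, $\hat v/\varepsilon$ tends to $\hat v_0=\rho_y\cos y$, and (30) tends to

$$(\hat v_0^{-2}h_y)_y+(E-1)\hat v_0^{-2}h=0.$$

By (32), $h$ converges to the solution $h_0$ of this equation with $h_0(\pi/2)=1$. That solution is unique because the other one grows like $1/\eta$. At $E=1$ it is $h_0\equiv1$.

Write $h=\mathsf Ah_e+\mathsf Bh_o$ and $\mathfrak m=\mathsf B/\mathsf A$. Even modes are the zeros of $\mathfrak m$. The coefficients of (30) converge analytically near $y=0$, so $\mathfrak m$ converges uniformly on the half-disc to its counterpart $\mathfrak m_0$.

Let $\mathrm{f.p.}$ denote the finite part at $y=0$. Since $\hat v_0^{-2}=-\partial_y[2/(y+\sin y\cos y)]$,

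$$\mathrm{f.p.}\!\int_0^{\pi/2}\hat v_0^{-2}dy=-\frac4\pi. \tag{33}$$

Integrating the limiting equation gives $\hat v_0^{-2}h_{0,y}=(E-1)\int_y^{\pi/2}\hat v_0^{-2}h_0\,dy$. Comparing constant terms at $y=0$, we find

$$\mathfrak m_0=-\frac4{3\pi}(E-1)+O\big((E-1)^2\big).$$

For real $E$ the flux $\hat v^{-2}\operatorname{Im}(\bar hh')$ is constant. Its values at the throat and at infinity give

$$3\varepsilon^{-2}|\mathsf A|^2\operatorname{Im}\mathfrak m=\omega>0.$$

Thus $\arg\mathfrak m$ increases by approximately $\pi$ along the diameter of the half-disc, and by approximately $\pi$ along its semicircle. Hence $\mathfrak m$ has a zero $E_1$ with $\operatorname{Im}E_1>0$, and $E_1\to1$.

For this mode, $[\hat v^{-2}\operatorname{Im}(\bar hh')]'=-\operatorname{Im}E_1\,\hat v^{-2}|h|^2$. The bracket is odd, so it has no finite part at the throat. Integration up to $s_1+1$ gives

$$1+o(1)=-\operatorname{Im}E_1\ \mathrm{f.p.}\!\int_0^{s_1+1}\hat v^{-2}|h|^2ds=\frac{\operatorname{Im}E_1}{\varepsilon^2}\Big(\frac4\pi+o(1)\Big).$$

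The last step uses (33) and dominated convergence, since $\varepsilon^2\hat v^{-2}\le C(\eta+\varepsilon)^2$ away from $y=0$. Therefore

$$\operatorname{Re}\omega\to1,\qquad \operatorname{Im}\omega=\frac\pi8\varepsilon^2\,(1+o(1)). \tag{34}$$

**No faster spherical mode exists.** The argument is the standard one for a form with one negative square [15]. On even decaying functions define the Hermitian forms

$$\mathcal Q(h,\tilde h)=\mathrm{f.p.}\!\int_0^\infty\frac{\bar h\tilde h}{\hat v^2}\,ds,\qquad \mathcal P(h,\tilde h)=\mathrm{f.p.}\!\int_0^\infty\frac{\bar h'\tilde h'+\mu^2r^{-4}\bar h\tilde h}{\hat v^2}\,ds.$$

Both are positive on functions that vanish at the throat. A mode $h$ with eigenvalue $E$ satisfies $\mathcal P(\cdot,h)=E\,\mathcal Q(\cdot,h)$. Hence the mode $h_1$ with nonreal eigenvalue $E_1$ is null for both forms. It is also orthogonal in both to any mode $h_2$ with $E_2\ne E_1,\bar E_1$.

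Subtract from $h_2$ the multiple of $h_1$ that makes the difference vanish at the throat. This changes neither $\mathcal P(h_2,h_2)$ nor $\mathcal Q(h_2,h_2)$, so both are positive. Thus $E_2>0$, and $h_2$ is not growing. All growing spherical modes therefore have the rate (34).

### F. Wormhole Stability

Combining (25), (29) and (34) with (4) gives the result.

**Theorem.** *There are constants $\varepsilon_0>0$ and $C$ such that the wormholes (3) with $0<\varepsilon=1-Q^2/r_0^2<\varepsilon_0$ have the following properties.*

1. *Every growing mode, in every multipole, has $\Gamma\le C\varepsilon^{5/2}/r_0$. No axial mode grows.*

2. *There is a growing polar dipole mode with*
$$\Gamma_1=\frac{3\sqrt{10}\,\pi}{32}\,\frac{\varepsilon^{5/2}}{r_0}\,\big(1+O(\varepsilon^{1/2})\big).$$

3. *Growing spherical modes exist, and they all have the rate*
$$\Gamma_0=\frac{\pi^2}{32}\,\frac{\varepsilon^3}{r_0}\,\big(1+o(1)\big).$$

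*Consequently the lifetime, defined as the inverse of the supremum of the growth rates, satisfies*

$$T\asymp r_0\,\varepsilon^{-5/2}\asymp r_0\,(1-M/r_0)^{-5/2}. \tag{35}$$

In terms of the mass, the two rates are

$$\Gamma_1\sim\frac{3\sqrt5\,\pi}{4r_0}\Big(1-\frac M{r_0}\Big)^{5/2},\qquad \Gamma_0\sim\frac{\pi^2}{4r_0}\Big(1-\frac M{r_0}\Big)^3.$$

The second fixes the exponent and coefficient of the spherical instability seen numerically on this family in [7,8]. The ratio $\Gamma_1/\Gamma_0\sim(3\sqrt{10}/\pi)\,\varepsilon^{-1/2}$ diverges, so a spherical calculation overestimates the lifetime by an unbounded factor.

## III. CONCLUSIONS

Reflection-symmetric Einstein-Maxwell-Kalb-Ramond wormholes can be quasi-stable against all linear modes at once. Near extremality light passes from one mouth to the other in a time of about $4r_0/\varepsilon$, so the lifetime (35) amounts to of order $\varepsilon^{-3/2}$ crossing times. This happens when the charge approaches the throat radius. In the weakly charged regime considered in [5], the spherical mode instead grows on the time scale $r_0$ [6–8].

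The order of the lifetime is attained by the dipole resonance, which rests on the equality of the two shifts in (28). We have not determined whether another nonspherical mode grows at the same order with a larger coefficient, and we have not computed $\varepsilon_0$. The results concern linear modes and do not address nonlinear evolution or quantum tunnelling.
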